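\documentclass{amsart}

\usepackage[margin=1.5in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\po}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Leb}{Leb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of positive density of persistent tangencies]{A short proof of positive density of persistent tangencies for automorphisms of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

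\begin{document}

\maketitle

\begin{small}
ABSTRACT. Consider a generic unfolding $\{H_\mu\}_{\mu\in\D}$ of a homoclinic tangency attached to a horseshoe of an automorphism of $\C^2$. Araújo and Moreira showed that a stable intersection of the two linearized Cantor sets forces persistent tangencies to have positive density at $\mu=0$. We give a short proof of their theorem. A Cauchy integral and the implicit function theorem replace the study of the disk of tangencies, and neither Siegel's linearization theorem nor Kronecker's theorem is needed.
\end{small}

\section{Introduction}

A tangency between the invariant manifolds of a single saddle is easily destroyed by a perturbation. Tangencies between the invariant laminations of a horseshoe, on the other hand, may be present for every nearby system. It is natural to ask how often this happens along a family that unfolds a homoclinic tangency.

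For surface diffeomorphisms, such persistent tangencies were discovered by Newhouse (\cite{N1}, \cite{N2}), who detected them as intersections of two Cantor sets lying on a curve of tangencies. Palis and Takens (\cite{PT}) proved that hyperbolicity has full density at a first homoclinic bifurcation if the horseshoe has dimension less than $1$. In the opposite direction, Moreira (\cite{M}) introduced stable intersections of Cantor sets and deduced from them that persistent tangencies have positive density. Moreira and Yoccoz (\cite{MY}) later reached this conclusion for generic unfoldings when the dimension exceeds $1$.

In the space $Aut(\C^2)$ of holomorphic automorphisms of $\C^2$, with the compact-open topology, persistent tangencies were first found by Buzzard (\cite{Bu}). Criteria for stable intersection of planar Cantor sets were given by Biebler (\cite{Bi}) and by Araújo and Moreira (\cite{AM1}). Dujardin and Lyubich (\cite{DL}) showed that homoclinic tangencies are dense in the bifurcation locus of moderately dissipative polynomial automorphisms, and Dujardin (\cite{D}) that they can be taken quadratic and unfolding with positive speed.

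The complex counterpart of Moreira's density theorem is the main result of Araújo and Moreira in \cite{AM2}. The purpose of this paper is to simplify its proof. We state it in the following form, whose terms are defined in sections \ref{sec2} and \ref{sec3}.

\begin{theorem}\label{main}
Suppose that $\{H_\mu\}_{\mu\in\D}$ unfolds a generic homoclinic tangency of a fixed point $p$ in a horseshoe $\Lambda_0$ of $H_0$. Denote by $k^u$ and $k^s$ the linearizing configurations of the Cantor sets $K^u_0$ and $K^s_0$, by $\zeta\in\C^*$ the constant \eqref{zeta}, and by $\Gamma$ the closed subgroup of $\C^*$ generated by the eigenvalues of $DH_0(p)$.

If $(k^u,\ \omega\zeta k^s+\nu)$ has stable intersection for some $\omega\in\Gamma$ and $\nu\in\C$, then
\[
C_{pers}=\{\mu\in\D:\ H_\mu\text{ has persistent tangencies between }W^s(\Lambda_\mu)\text{ and }W^u(\Lambda_\mu)\}
\]
has positive inferior density at $0$, that is,
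\[
\liminf_{\rho\to0}\frac{\Leb(C_{pers}\cap\rho\D)}{\Leb(\rho\D)}>0.
\]
\end{theorem}

The case $\omega=1$ is Theorem 1.1 of \cite{AM2}, with the same $\zeta$ as in its proof. Allowing other values of $\omega$ costs nothing and covers the refinement given there for generic eigenvalues (see remark \ref{final}).

The proof in \cite{AM2}, the only earlier one known to us, takes place on the disk along which the stable and unstable foliations are tangent. Building this disk requires foliations all of whose leaves are holomorphic and whose tangent planes vary in a $C^{1+\al}$ way. Next, the tangent plane to the disk at the homoclinic point is shown to be a complex line. This is done by estimating inclinations of leaves in the coordinates given by Siegel's theorem, and then approximating $H_0$ by linearizable maps. Finally, suitable scales are produced by Kronecker's theorem and a case analysis.

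We use none of these steps. Two leaves are tangent when the difference of their graphs has a double zero. Written as a Cauchy integral, this difference can be differentiated along the leaves with no loss of transversal regularity. The equations for a double zero then have a triangular Jacobian, so the position of the tangency has no first order effect on which leaves are tangent. This is why the shape of the disk of tangencies does not matter. The scales come from the compactness of a torus. The remaining idea, to magnify both Cantor sets at the fixed point and let $\mu$ adjust the translation between them, is that of \cite{M} and \cite{AM2}.

Section \ref{sec2} quotes from \cite{AM1} the existence and continuity of the objects needed to state Theorem \ref{main}, and proves a conformality lemma. No lemma of \cite{AM2} on the tangency or its unfolding is assumed. Section \ref{sec3} describes the unfolding and constructs the map that pairs tangent leaves. Section \ref{sec4} proves the theorem, and the \hyperref[appendix]{Appendix} checks that our $\zeta$ is the one in \cite{AM2}.

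\section{Preliminaries}\label{sec2}

Derivatives are real linear maps unless stated otherwise. A complex number is identified with the operator of multiplication by it.

\subsection{On conformal Cantor sets and their linearizations}\hfill\\

A $C^{1+\al}$ \emph{conformal Cantor set} $K\subset\C$ is the maximal invariant set of an expanding, mixing Markov map $g$ of class $C^{1+\al}$, defined on finitely many disjoint compact connected \emph{pieces}, such that $Dg$ is $\C$-linear at the points of $K$. Two such sets are close if they have the same combinatorics, their pieces are Hausdorff close, and their maps are $C^{1+\al}$ close. A \emph{configuration} is a $C^{1+\al}$ embedding of a piece into $\C$. Maps on a piece are understood to be defined on a small neighborhood of it, so that they can be compared for nearby Cantor sets.

\begin{definition}\label{stable}
Let $h$ and $h'$ be configurations of pieces $G$ and $G'$ of $K$ and $K'$. The pair $(h,h')$ has \emph{stable intersection} if $\tilde h(\tilde K\cap\tilde G)$ meets $\tilde h'(\tilde K'\cap\tilde G')$ whenever $(\tilde K,\tilde K')$ is close enough to $(K,K')$ and $(\tilde h,\tilde h')$ is close enough to $(h,h')$ in the $C^{1+\al}$ topology. Here $\tilde G$ and $\tilde G'$ are the pieces corresponding to $G$ and $G'$.
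\end{definition}

All our Cantor sets have $0$ as a fixed point of $g$. Let $G$ be the piece containing $0$, and let $f:G\to G$ be the inverse branch of $g$ fixing $0$. It maps $K\cap G$ into itself. The next statement is Lemma 3.1 of \cite{AM1}, for the limit geometry given by the constant itinerary of $0$.

\begin{lemma}\label{limit}
The maps $k_n=Df(0)^{-n}f^n$ converge in the $C^{1+\al}$ topology to a configuration $k$ of $G$. The convergence is uniform over the Cantor sets near $K$, and $k$ depends continuously on the Cantor set.
\end{lemma}

We call $k$ the \emph{linearizing configuration} of $K$.

\subsection{Some properties of the foliations near a horseshoe}\hfill\\

A \emph{horseshoe} is an infinite, totally disconnected, transitive, locally maximal hyperbolic set of saddle type. Let $p$ be a fixed point in a horseshoe $\Lambda_0$ of $H_0\in Aut(\C^2)$. From now on $H$ ranges over a neighborhood of $H_0$ in $Aut(\C^2)$, which we shrink when necessary. We write $\Lambda_H$ and $p_H$ for the continuations of $\Lambda_0$ and $p$, and $\la^s_H$, $\la^u_H$ for the eigenvalues of $DH(p_H)$, with $|\la^s_H|<1<|\la^u_H|$. The subscripts $H_0$ and $H_\mu$ are shortened to $0$ and $\mu$.

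The laminations $W^s(\Lambda_H)$ and $W^u(\Lambda_H)$ consist of the stable and unstable manifolds of the points of $\Lambda_H$, which are complex curves. We say that $H$ \emph{has a tangency} if a leaf of the first is tangent to a leaf of the second. It has \emph{persistent tangencies} if every automorphism close enough to $H$ has a tangency.

The Cantor sets of Theorem \ref{main} are provided by the following result. It is contained in Theorem 2.2, Remark 2.3, and Theorem 2.5 of \cite{AM1} together with its construction. The foliations go back to Pixton (\cite{P}) and Buzzard (\cite{Bu}).

\begin{theorem}\label{fol}
There is $\al\in(0,1)$ such that the following holds for $H$ near $H_0$.
\begin{enumerate}[(a)]
\item A fixed neighborhood of $\Lambda_0$ carries a $C^{1+\al}$ foliation $\F^s_H$, continuous in $H$ for the $C^{1+\al}$ topology. Its local leaves through points of $\Lambda_H$ are their local stable manifolds, and near $\Lambda_H$ the map $H$ sends local leaves into local leaves.
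\item A neighborhood of $p_H$ in $W^u_{\loc}(p_H)$ has a holomorphic parameterization $\pi^u_H$, with $\pi^u_H(0)=p_H$, such that $K^u_H=(\pi^u_H)^{-1}(\Lambda_H)$ is a $C^{1+\al}$ conformal Cantor set. Its map $g^u_H$ equals $(\pi^u_H)^{-1}\circ H\circ\pi^u_H$ near $0$. Both $\pi^u_H$ and $K^u_H$ depend continuously on $H$.
\end{enumerate}
The same holds for $H^{-1}$, with $s$ and $u$ interchanged.
\end{theorem}

Fix any such $\al$; stable intersection refers to this exponent. Let $f^u_H$ and $f^s_H$ be the inverse branches fixing $0$. By Lemma \ref{limit},
\begin{equation}\label{conv}
k^u_{H,m}=(\la^u_H)^m(f^u_H)^m\longrightarrow k^u
\qquad\text{and}\qquad
k^s_{H,n}=(\la^s_H)^{-n}(f^s_H)^n\longrightarrow k^s
\end{equation}
in the $C^{1+\al}$ topology as $(H,m,n)\to(H_0,\infty,\infty)$.

Call a family of maps $\phi_H$ on a common domain \emph{regular} if it is bounded in $C^{1+\al}$ and continuous in $H$ for the $C^1$ topology. Up to shrinking domains, compositions of regular families are regular. So are the solutions $v=\psi_H(y)$ of a regular equation $\phi_H(v,y)=0$ given by the implicit function theorem, because $D\psi_H=-(\po_v\phi_H)^{-1}\po_y\phi_H$.

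For $v$ near $p$, the local leaf of $\F^s_H$ through $v$ meets $W^u_{\loc}(p_H)$ at one point, which we write as $\pi^u_H(\xi_H(v))$. This defines a regular family of submersions $\xi_H$ with values in $\C$, and
\begin{equation}\label{inv}
\xi_H\circ\pi^u_H=Id,\qquad \xi_H\circ H=g^u_H\circ\xi_H .
\end{equation}
For $x\in K^u_H$, the level set $\{\xi_H=x\}$ lies in $W^s_{\loc}(\pi^u_H(x))$. Define $\eta_H$ in the same way from $H^{-1}$, $\F^u_H$ and $\pi^s_H$.

The next lemma is a variant of the conformality of holonomies in Lemma 2.6 of \cite{AM1}. It rests on the same idea of iterating towards $p$.

\begin{lemma}\label{conformal}
For $v$ in a small disk $W\subset W^s_{\loc}(p)$ around $p$, the map $D\xi_0(v):\C^2\to\C$ is $\C$-linear and depends holomorphically on $v$. The same is true of $D\eta_0$ along $W^u_{\loc}(p)$.
\end{lemma}

\begin{proof}
The map $\ell=D\xi_0(p)$ vanishes on the stable eigenline and inverts $D\pi^u_0(0)$ on the unstable one, so it is $\C$-linear. Put $A_j(v)=(\la^u_0)^{-j}DH_0^j(v)$. In the maximum norm of an eigenbasis we have $\|DH_0(p)\|=|\la^u_0|$. Since $H_0^j\to p$ exponentially fast on $W$, the chain rule gives
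\[
\|A_j(v)\|\le\prod_{i\ge0}(1+C\theta^i)<\infty
\]
for some $C>0$ and $\theta\in(0,1)$. Differentiating \eqref{inv} along the orbit of $v$, where $\xi_0=0$, we get
\[
D\xi_0(v)=D\xi_0(H_0^j(v))\,A_j(v)=\ell\,A_j(v)+o(1)\qquad(j\to\infty),
\]
uniformly on $W$. Each $\ell A_j(v)$ is $\C$-linear and holomorphic in $v$, hence so is the limit. For $\eta_0$, use $H_0^{-1}$.
\end{proof}

\section{The unfolding and its tangency map}\label{sec3}

As in \cite{AM2}, a family of automorphisms $\{H_\mu\}_{\mu\in\D}$ \emph{unfolds a generic homoclinic tangency} if it satisfies four conditions. The first two are:
\begin{enumerate}[(I)]
\item The map $(\mu,v)\mapsto H_\mu(v)$ is $C^r$ for some $r>1$. (Only $C^1$ will be used.)
\item For the fixed point $p\in\Lambda_0$ of $H_0$, the curves $W^s(p)$ and $W^u(p)$ are tangent at a point $q$.
\end{enumerate}
Take complex affine coordinates $(z,w)$ in which $q=(0,0)$ and the common tangent is $\{w=0\}$. For small $\mu$, the two branches through $q$ continue as graphs of holomorphic functions $w=\vp^s_\mu(z)$ and $w=\vp^u_\mu(z)$. Set $d_\mu=\vp^s_\mu-\vp^u_\mu$, so that $d_0(0)=d_0'(0)=0$. The other two conditions are:
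\begin{enumerate}[(I)]
\setcounter{enumi}{2}
\item $d_0''(0)\ne0$.
\item The derivative $B$ of $\mu\mapsto d_\mu(0)$ at $\mu=0$ belongs to $GL(\R^2)$.
\end{enumerate}

The point $p_\mu$ and compact parts of its invariant manifolds are $C^1$ in $\mu$. Thus $H_\mu-H_0$ and $d_\mu-d_0$ are locally uniformly $O(|\mu|)$, and so are their derivatives, by Cauchy's estimates. As the eigenvalues are simple, we obtain
\begin{equation}\label{param}
\la^{s,u}_\mu=\la^{s,u}_0+O(|\mu|),\qquad d_\mu(0)=B\mu+o(|\mu|),\qquad d'_\mu(0)=O(|\mu|).
\end{equation}

Fix $N$ so large that $H_0^N(q)$ and $H_0^{-N}(q)$ lie in the disks of Lemma \ref{conformal}. Near $q$, we label the stable and unstable leaves by the regular families of submersions
\[
X_H=(f^u_H)^N\circ\xi_H\circ H^N\qquad\text{and}\qquad Y_H=(f^s_H)^N\circ\eta_H\circ H^{-N}.
\]
Both $X_0$ and $Y_0$ vanish at $q$. By Lemma \ref{conformal} their derivatives there are $\C$-linear, and both have kernel $\{w=0\}$. So there is a unique $\zeta\in\C^*$ such that
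\begin{equation}\label{zeta}
DX_0(q)=\zeta\cdot DY_0(q).
\end{equation}

\begin{lemma}[Tangency map]\label{tang}
There are a regular family of maps $T_H$, from a disk around $0\in\C$ to $\C$, and an operator $L\in GL(\R^2)$ such that:
\begin{enumerate}[(i)]
\item if $y\in K^s_H$ and $T_H(y)\in K^u_H$, then $H$ has a tangency;
\item $DT_0(0)=\zeta$;
\item $T_\mu(0)=L\mu+o(|\mu|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the implicit function theorem, the level sets $\{X_H=x\}$ and $\{Y_H=y\}$ are, near $q$, graphs $w=s_H(x,z)$ and $w=u_H(y,z)$. The families $s_H$ and $u_H$ are regular for $x,y$ near $0$ and $|z|<2\varepsilon$, for some $\varepsilon>0$. By Lemma \ref{conformal}, the derivatives
\begin{align*}
a(z)&=\po_xs_0(0,z)=\po_wX_0(z,\vp^s_0(z))^{-1},\\
b(z)&=\po_yu_0(0,z)=\po_wY_0(z,\vp^u_0(z))^{-1}
\end{align*}
are nonzero complex numbers depending holomorphically on $z$. Note that $\zeta=b(0)/a(0)$.

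For $|z|<\varepsilon/2$, define
\[
\Phi_H(x,y,z)=\frac1{2\pi i}\int_{|t|=\varepsilon}\frac{s_H(x,t)-u_H(y,t)}{t-z}\,dt
\qquad\text{and}\qquad F_H=(\Phi_H,\po_z\Phi_H).
\]
The function $\Phi_H$ is holomorphic in $z$, and derivatives in $z$ fall only on the smooth kernel $(t-z)^{-1}$. Hence $F_H$ is a regular family with values in $\C^2$.

If $x\in K^u_H$ and $y\in K^s_H$, the graphs of $s_H(x,\cdot)$ and $u_H(y,\cdot)$ are open parts of leaves of $W^s(\Lambda_H)$ and $W^u(\Lambda_H)$. These two functions are then holomorphic, and Cauchy's formula gives
\begin{equation}\label{cauchy}
\Phi_H(x,y,z)=s_H(x,z)-u_H(y,z)\qquad(x\in K^u_H,\ y\in K^s_H).
\end{equation}
In particular $\Phi_\mu(0,0,z)=d_\mu(z)$, so $F_0(0)=0$. Differentiating under the integral and applying Cauchy's formula to $a$ and $b$, we find
\begin{equation}\label{jac}
DF_0(0)=\begin{pmatrix}a(0)&-b(0)&0\\ \ast&\ast&d_0''(0)\end{pmatrix},
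\end{equation}
where the entries are real $2\times2$ blocks and the columns correspond to $x$, $y$, $z$.

By (III), the columns of $x$ and $z$ form an invertible triangular matrix. So the equation $F_H=0$ is solved near the origin by regular families $x=T_H(y)$ and $z=Z_H(y)$, with $T_0(0)=Z_0(0)=0$. If $y\in K^s_H$ and $T_H(y)\in K^u_H$, then by \eqref{cauchy} the two leaves have the same height and the same slope over $Z_H(y)$. This proves (i). The first row of \eqref{jac} gives $a(0)DT_0(0)=b(0)$, which is (ii).

For (iii), let $v_\mu=(T_\mu(0),0,Z_\mu(0))$. As $\mu\to0$ we have $v_\mu\to0$ and $F_\mu\to F_0$ in $C^1$, so
\[
0=F_\mu(v_\mu)=(d_\mu(0),d'_\mu(0))+DF_0(0)\,v_\mu+o(|v_\mu|).
\]
By \eqref{param} and the invertibility just noted, $v_\mu=O(|\mu|)$. The first row now reads $B\mu+a(0)T_\mu(0)=o(|\mu|)$, and we take $L=-a(0)^{-1}B$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

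Fix $\omega$ and $\nu$ as in the theorem. The scales at which we look at the Cantor sets are chosen by the classical recurrence property of rotations of a compact group.

\begin{lemma}\label{gaps}
For every $\delta>0$, the set
\[
\mathcal M=\{m\in\Z:\ |(\la^u_0)^m(\la^s_0)^n-\omega|<\delta\text{ for some }n\in\Z\}
\]
meets every block of $M$ consecutive integers, for some $M=M(\delta)$.
\end{lemma}

\begin{proof}
The group $\Gamma/(\la^s_0)^\Z$ is closed in the torus $\C^*/(\la^s_0)^\Z$, hence compact, and the powers of $\la^u_0$ are dense in it. Let $U$ be the image in this group of $\{\gamma\in\Gamma:|\gamma-\omega|<\delta\}$, a nonempty open set. The translates $(\la^u_0)^{-j}U$, $j\in\Z$, cover the group, so those with $|j|\le J$ already do, for some $J$. For any $l\in\Z$, the class of $(\la^u_0)^l$ lies in one of these, and then $l+j\in\mathcal M$. Take $M=2J+1$.
\end{proof}

At such scales, the tangency map is almost affine.

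\begin{lemma}\label{zoom}
There are $\delta\in(0,|\omega|/2)$, an integer $n_0$ and an open neighborhood $\mathcal U$ of $H_0$ such that $H\in\mathcal U$ has persistent tangencies whenever, for some $m,n\ge n_0$,
\begin{equation}\label{cond}
|(\la^u_H)^m(\la^s_H)^n-\omega|<2\delta
\qquad\text{and}\qquad
|(\la^u_H)^m\,T_H(0)-\nu|<2\delta.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $m$ and $n$, the conditions \eqref{cond} are open in $H$. So it suffices to show that they imply that $H$ has a tangency.

Fix a disk $\Delta$ centered at $0$ that contains the image of $k^s$ in its interior. For large $n$, the map
\[
R(y)=(\la^u_H)^m\,T_H\big((\la^s_H)^ny\big)
\]
is defined on $\Delta$. Let $C$ bound the $\al$-Hölder constants of the $DT_H$. By \eqref{cond} we have $|(\la^u_H)^m(\la^s_H)^n|<2|\omega|$. Since $\zeta$ commutes with multiplication by $(\la^s_H)^n$, it follows that
\begin{align*}
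|R(0)-\nu|&<2\delta,\\
\|DR(0)-\omega\zeta\|&\le2|\omega|\,\|DT_H(0)-\zeta\|+2\delta|\zeta|,\\
\|DR(y)-DR(y')\|&\le2|\omega|\,C\,|\la^s_H|^{n\al}\,|y-y'|^\al .
\end{align*}
By Lemma \ref{tang}(ii), taking $\delta$ and $\mathcal U$ small and $n_0$ large makes $R$ as close as we wish to $y\mapsto\omega\zeta y+\nu$ in $C^{1+\al}(\Delta)$. In particular $R$ is an embedding. By \eqref{conv}, the pair of configurations
\[
\big(k^u_{H,m},\ R\circ k^s_{H,n}\big)=\big((\la^u_H)^m(f^u_H)^m,\ (\la^u_H)^m\,T_H\circ(f^s_H)^n\big)
\]
is then as close as we wish to $(k^u,\omega\zeta k^s+\nu)$, and $(K^u_H,K^s_H)$ is as close as we wish to $(K^u_0,K^s_0)$.

Stable intersection now gives $x\in K^u_H$ and $y\in K^s_H$, in the pieces containing $0$, such that
\[
(f^u_H)^m(x)=T_H\big((f^s_H)^n(y)\big).
\]
As $(f^u_H)^m(x)\in K^u_H$ and $(f^s_H)^n(y)\in K^s_H$, Lemma \ref{tang}(i) provides the tangency.
\end{proof}

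\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ from Lemma \ref{zoom}, and then $\mathcal M$ and $M$ from Lemma \ref{gaps}. For each $m\in\mathcal M$ fix an integer $n$ as in the definition of $\mathcal M$. Since $|\la^u_0|^m|\la^s_0|^n$ stays between $|\omega|/2$ and $2|\omega|$, the ratio $n/m$ has a finite positive limit as $m\to+\infty$. Consider the ellipse
\[
E_m=\{\mu\in\C:\ |(\la^u_0)^mL\mu-\nu|<\delta\}.
\]
Its area is $\pi\delta^2|\det L|^{-1}|\la^u_0|^{-2m}$, and it lies in $\rho_m\D$, where
\[
\rho_m=\|L^{-1}\|\,(|\nu|+\delta)\,|\la^u_0|^{-m}.
\]
So $E_m$ fills a proportion $c>0$ of $\rho_m\D$ that does not depend on $m$.

Let $m\to+\infty$ in $\mathcal M$. Then $m\rho_m\to0$ and $n\rho_m\to0$. By \eqref{param} and Lemma \ref{tang}(iii), uniformly for $\mu\in\rho_m\D$,
\[
(\la^u_\mu/\la^u_0)^m\to1,\qquad(\la^s_\mu/\la^s_0)^n\to1,\qquad(\la^u_0)^m\big(T_\mu(0)-L\mu\big)\to0 .
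\]
Therefore, for all large $m\in\mathcal M$ and all $\mu\in E_m$, the map $H_\mu$ belongs to $\mathcal U$ and satisfies \eqref{cond} with $m,n\ge n_0$. That is, $E_m\subset C_{pers}$.

Given a small $\rho>0$, the inequalities $|\la^u_0|^{-M}\rho<\rho_m\le\rho$ hold for $M$ consecutive large integers $m$. One of them is in $\mathcal M$, and for it
\[
\frac{\Leb(C_{pers}\cap\rho\D)}{\Leb(\rho\D)}\ge\frac{\Leb(E_m)}{\Leb(\rho\D)}=c\,\frac{\rho_m^2}{\rho^2}\ge c\,|\la^u_0|^{-2M}.\qedhere
\]
\end{proof}

\begin{remark}\label{final}
If the eigenvalues generate a dense subgroup of $\C^*$, then $\Gamma=\C^*$, and a stable intersection of $(k^u,\zeta'k^s+\nu)$ for a single $\zeta'\in\C^*$ and $\nu\in\C$ is enough. This is the refinement that closes section 4 of \cite{AM2}.
\end{remark}

\section*{Appendix}\label{appendix}

We verify that Theorem \ref{main} with $\omega=1$ has the same hypothesis as the theorem of Araújo and Moreira. Their constant is $Dh^u_0(0)^{-1}Dh^s_0(0)$. Here $h^u_0$ slides $\pi^u_0(x)$ along its stable leaf, and $h^s_0$ slides $\pi^s_0(y)$ along its unstable leaf, until they reach the disk of tangencies $D_0$, which is a transversal through $q$. Both maps are followed by the same chart of $D_0$, which cancels in the product. Omitting it, the invariance of the foliations gives $h^u_0=(X_0|_{D_0})^{-1}$ and $h^s_0=(Y_0|_{D_0})^{-1}$. Hence, by \eqref{zeta},
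\[
Dh^u_0(0)^{-1}Dh^s_0(0)=DX_0(q)\circ\big(DY_0(q)|_{T_qD_0}\big)^{-1}=\zeta .
\]
The computation gives the same answer on any transversal through $q$, whether or not its tangent plane is a complex line.

\begin{thebibliography}{99}

\bibitem{AM1} H.~Araújo and C.~G. Moreira. Stable intersections of conformal Cantor sets. \emph{Ergodic Theory Dynam. Systems}, 43, 2023. (Statement numbers refer to the journal version; an earlier version is arXiv:1910.03715.)

\bibitem{AM2} H.~Araújo and C.~G. Moreira. Stable intersections of Cantor sets and positive density of persistent tangencies for homoclinic bifurcations of automorphisms of $\C^2$. arXiv:1912.09548.

\bibitem{Bi} S.~Biebler. A complex gap lemma. arXiv:1810.02544.

\bibitem{Bu} G.~T. Buzzard. Infinitely many periodic attractors for holomorphic maps of 2 variables. \emph{Ann. of Math.}, 145:389--417, 1997.

\bibitem{D} R.~Dujardin. Degenerate homoclinic bifurcations in complex dimension 2. arXiv:2306.08160.

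\bibitem{DL} R.~Dujardin and M.~Lyubich. Stability and bifurcations for dissipative polynomial automorphisms of $\C^2$. \emph{Invent. Math.}, 200:439--511, 2015.

\bibitem{M} C.~G. Moreira. Stable intersections of Cantor sets and homoclinic bifurcations. \emph{Ann. Inst. H. Poincaré Anal. Non Linéaire}, 13:741--781, 1996.

\bibitem{MY} C.~G. Moreira and J.-C. Yoccoz. Tangences homoclines stables pour des ensembles hyperboliques de grande dimension fractale. \emph{Ann. Sci. Éc. Norm. Supér.}, 43:1--68, 2010.

\bibitem{N1} S.~Newhouse. Nondensity of Axiom A(a) on $S^2$. In \emph{Global Analysis}, Proc. Sympos. Pure Math. XIV, pages 191--202. Amer. Math. Soc., 1970.

\bibitem{N2} S.~Newhouse. The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms. \emph{Publ. Math. IHÉS}, 50:101--151, 1979.

\bibitem{PT} J.~Palis and F.~Takens. Hyperbolicity and the creation of homoclinic orbits. \emph{Ann. of Math.}, 125:337--374, 1987.

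\bibitem{P} D.~Pixton. Markov neighborhoods for zero-dimensional basic sets. \emph{Trans. Amer. Math. Soc.}, 279:431--462, 1983.

\end{thebibliography}

\end{document}
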